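\documentclass{llncs}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{algorithmic}
\usepackage{algorithm}

\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Nearly Tight Bounds for Geometric Spanners With Small Chromatic Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
For an integer $k\geq 2$, let $t(k)$ be the best stretch factor that graphs
of chromatic number at most $k$ can guarantee on all finite planar point
sets. Bose, Carmi, Couture, Maheshwari, Smid and Zeh determined $t(k)$ for
$k\leq 4$, and showed that the order of $t(k)-1$ lies between $1/k^2$ and
$1/k$. We prove that $t(k)-1=\Omega(1/(k\log^{50}k))$. Their upper bound is
therefore optimal up to a polylogarithmic factor, and
$t(k)=1+k^{-1+o(1)}$. Equivalently, the number of colors needed for a
$(1+\epsilon)$-spanner is $\epsilon^{-1+o(1)}$ in the worst case. The same
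conclusions hold when the points must be colored on-line.
\end{abstract}

\section{Introduction}

Let $P$ be a finite set of points in the plane, and write $|pq|$ for the
Euclidean distance from $p$ to $q$. A graph on $P$, with edges drawn as
straight segments, is a \emph{$t$-spanner} if any two points $p,q\in P$ are
joined in it by a path of length at most $t|pq|$; see~\cite{ns} for
background. A spanner is \emph{$k$-chromatic} if it has a proper coloring
with $k$ colors. We study two problems of Bose \emph{et al.}~\cite{bose}
on the trade-off between $k$ and $t$.

\begin{problem}\label{prob-off}
For $k\geq 2$, find the infimum $t(k)$ of the numbers $t$ such that all
finite planar point sets have a $k$-chromatic $t$-spanner.
\end{problem}

\begin{problem}\label{prob-on}
Find the corresponding infimum $t'(k)$ when the points arrive in a sequence
and each must irrevocably receive its color on arrival.
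\end{problem}

Bose \emph{et al.} solved both problems for $k=2,3,4$. For $k>4$, they
proved
\begin{equation}\label{eq-known}
 \frac{1}{\cos\frac{\pi}{k+1}}\leq t(k)\leq 1+2\sin\frac{\pi}{2(k-1)}
 \qquad\text{and}\qquad
 \frac{1}{\cos\frac{\pi}{k}}\leq t'(k)\leq 1+2\sin\frac{\pi}{k},
\end{equation}
and asked for these gaps to be closed. The lower bounds are
$1+\Theta(1/k^2)$ and the upper bounds are $1+\Theta(1/k)$. In other words,
the number of colors needed for stretch factor $1+\epsilon$ was known to
have order between $1/\sqrt{\epsilon}$ and $1/\epsilon$. We are not aware of
any later improvement.

We show that the upper bounds have the correct exponent: both $t(k)$ and
$t'(k)$ are at least $1+\Omega(1/(k\log^{50}k))$. We have not optimized the
power of the logarithm. We are unable to remove it, so it remains open
whether $t(k)-1$ has order exactly $1/k$.

The off-line lower bound in~\eqref{eq-known} uses a regular polygon, on
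which every good spanner is a complete graph. We bound the independence
number instead. We construct nearly $1/\epsilon$ points on which every
$(1+\epsilon)$-spanner has only independent sets of polylogarithmic size.
The main difficulty is that a close neighbor of a point $p$ offers a short
detour from $p$ to all far points in a whole cone, and points whose cones are
aligned can form a large independent set. We place the closest neighbors of
every point almost vertically above and below it, and keep all other pairs
away from the vertical direction. We then arrange the points in a hierarchy
of constant depth in which each remaining cone is narrow. Finally, we delete
most of the hierarchy at random.

Section~\ref{sec-block} reduces the problem to a question about blocked
sets. Section~\ref{sec-pattern} constructs the pattern used at each level of
the hierarchy. Sections~\ref{sec-off} and~\ref{sec-on} treat
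Problems~\ref{prob-off} and~\ref{prob-on}, and Section~\ref{sec-concl} lists
what remains open. Table~\ref{tab-summary} compares the bounds. Logarithms
are binary, and all implicit constants are absolute.

\begin{table}
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}\hline
quantity & lower bound in~\cite{bose} & new lower bound &
  upper bound in~\cite{bose}\\ \hline
$t(k)-1$ (off-line) & $\Omega(1/k^2)$ & $\Omega(1/(k\log^{50}k))$ &
  $O(1/k)$\\ \hline
$t'(k)-1$ (on-line) & $\Omega(1/k^2)$ & $\Omega(1/(k\log^{50}k))$ &
  $O(1/k)$\\ \hline
colors for stretch $1+\epsilon$ & $\Omega(1/\sqrt{\epsilon})$ &
  $\Omega(1/(\epsilon\log^{50}(1/\epsilon)))$ & $O(1/\epsilon)$\\ \hline
\end{tabular}
\end{center}
\caption{Earlier and new bounds.}\label{tab-summary}
\end{table}

\paragraph{Related work:}
Le and Solomon~\cite{ls} proved that $(1+\epsilon)$-spanners of $n$ points
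in the plane may need $\Omega(n/\epsilon)$ edges. Many edges do not force
many colors, however: two parallel rows of points can force a complete
bipartite graph, and yet they have a $4$-chromatic $1$-spanner. The problem
of finding a sparse spanner for a \emph{given} coloring is studied
in~\cite{partite,ft}.

Our proof borrows several ideas. Forcing an edge by an empty ellipse is
standard; see~\cite{bose,toth}. The analysis in Section~\ref{sec-pattern}
adapts an argument of Korsky~\cite{korsky} for lattice paths with few
collinear vertices. He also uses a random dyadic sum, reserves one variable
for each gap, and bounds a binomial moment. Lemma~\ref{lem-labels} is a
standard sampling argument for rainbow subgraphs, as in Alon
\emph{et al.}~\cite{ajmp}, and the union bound that follows it is in the
manner of Erd\H{o}s~\cite{erdos}.

\section{The Blocking Property}\label{sec-block}

In this section, we fix $0<\epsilon\leq 1$ and collect three elementary
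facts. The first is a form of the $t$-ellipse property of~\cite{bose}. We
write $\dist(r,pq)$ for the distance from $r$ to the line through $p$
and~$q$.

\begin{definition}[blocking]
A point $r$ \emph{blocks} a pair $\{p,q\}$ of distinct points if
$r\notin\{p,q\}$ and $|pr|+|rq|\leq(1+\epsilon)|pq|$. A subset $I$ of a
point set $P$ is \emph{blocked in $P$} if every pair of points of $I$ is
blocked by some point of $P$.
\end{definition}

\begin{proposition}\label{prop-indep}
If every set that is blocked in $P$ has at most $\alpha$ points, then every
$(1+\epsilon)$-spanner of $P$ has chromatic number at least $|P|/\alpha$.
\end{proposition}
\begin{proof}
If $p$ and $q$ are not adjacent in the spanner, then a shortest path between
them has an interior vertex. By the triangle inequality, this vertex blocks
$\{p,q\}$. Hence every independent set, and in particular every color class,
is blocked in $P$. \qed
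\end{proof}

\begin{proposition}\label{prop-width}
Suppose that $r$ blocks $\{p,q\}$, and let $d=\min(|pr|,|qr|)$. Then
$d\leq|pq|$ and $\dist(r,pq)\leq\sqrt{2\epsilon|pq|d}$.
\end{proposition}
\begin{proof}
The first claim follows from $2d\leq(1+\epsilon)|pq|$. For the second,
assume that $d=|pr|$ and let $\theta=\angle rpq$. Projecting onto the line
$pq$ gives $|rq|\geq|pq|-d\cos\theta$, so
$d(1-\cos\theta)\leq\epsilon|pq|$. Therefore
$(d\sin\theta)^2\leq 2d^2(1-\cos\theta)\leq 2\epsilon|pq|d$. \qed
\end{proof}

The smallest pieces of our construction are almost vertical pieces of a
parabola.

\begin{proposition}\label{prop-arc}
Let $\sigma>0$, let $m$ be a positive integer with
$20m\sqrt{\epsilon}\leq 1$, and let
\[ A=\{(10\sqrt{\epsilon}\,a^2\sigma,\;a\sigma): a=1,\ldots,m\}. \]
Then $A$ lies within distance $2m\sigma$ of the origin, the line through any
two points of $A$ makes an angle of at most $20m\sqrt{\epsilon}$ with the
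vertical, and no point of $A$ blocks a pair of points of $A$.
\end{proposition}
\begin{proof}
The first claim is immediate. For the points with indices $a\neq a'$, the
ratio of horizontal to vertical distance is
$10\sqrt{\epsilon}(a+a')\leq 20m\sqrt{\epsilon}\leq 1$. This proves the
second claim, and shows that these points are at distance at most
$2|a-a'|\sigma$.

Let $p,q,r\in A$ be distinct, and let $u,v,w\geq 1$ be the differences of
the indices in the pairs $pq$, $pr$, $qr$. By symmetry, assume that
$v\leq w$, so that $u\leq 2w$. By the Vandermonde formula, twice the area of
the triangle $pqr$ is $10\sqrt{\epsilon}\,\sigma^2uvw$. Hence
$\dist(r,pq)\geq 5\sqrt{\epsilon}\,\sigma vw$. If $r$ blocked $\{p,q\}$,
Proposition~\ref{prop-width} would give
$\dist(r,pq)\leq\sigma\sqrt{8\epsilon uv}\leq
4\sqrt{\epsilon}\,\sigma\sqrt{vw}$, a contradiction. \qed
\end{proof}

\section{A pattern with few points in every strip}\label{sec-pattern}

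We need a set of about $n$ well-separated points that has no almost vertical
pair and has few points in every strip of width $1/n$. We take it from the
graph of a random function.

Let $\phi(x)=\max(0,1-|x|)$, and let the variables $Z_{h,a}$ be independent
and uniform in $[0,1]$. For $x\in[0,1]$, define
\[ f(x)=\sum_{h\geq 0}2^{-2h/3}\sum_{a=0}^{2^h}Z_{h,a}\,\phi(2^hx-a). \]
The inner sum interpolates linearly between the values $Z_{h,a}$ at the
points $a2^{-h}$. It therefore takes values in $[0,1]$ and is
$2^h$-Lipschitz. Summing geometric series, we get $0\leq f\leq 3$ and, for
$g=|x-x'|$,
\begin{equation}\label{eq-holder}
 |f(x)-f(x')|\leq\sum_{h\geq 0}2^{-2h/3}\min(1,2^hg)
 \leq\Big(\frac{1}{1-2^{-1/3}}+\frac{1}{1-2^{-2/3}}\Big)g^{2/3}
 \leq 8g^{2/3}.
\end{equation}

\begin{lemma}\label{lem-gaps}
Let $0\leq x_0<\cdots<x_u\leq 1$ and $g_j=x_j-x_{j-1}$. Let $\eta>0$, and
let $y_1,\ldots,y_u$ be real numbers. The probability that
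$|f(x_j)-f(x_{j-1})-y_j|\leq\eta$ for all $j=1,\ldots,u$ is at most
$\prod_{j=1}^u\min(1,11\eta g_j^{-2/3})$.
\end{lemma}
\begin{proof}
For each $j$, choose $h$ with $g_j/4<2^{-h}\leq g_j/2$, let $a$ be an
integer nearest to $2^hx_j$, and put $Y_j=Z_{h,a}$. The function
$\phi(2^hx-a)$ is at least $1/2$ at $x_j$ and vanishes at
$x_0,\ldots,x_{j-1}$. In particular, $Y_1,\ldots,Y_u$ are distinct variables.

Fix all the other variables, and reveal $Y_1,\ldots,Y_u$ in this order. The
difference $f(x_j)-f(x_{j-1})$ does not depend on $Y_{j+1},\ldots,Y_u$. It
is an affine function of $Y_j$ with coefficient at least
$\frac12(g_j/4)^{2/3}$. Given $Y_1,\ldots,Y_{j-1}$, the $j$-th condition thus
confines $Y_j$ to an interval of length at most
$4\eta(g_j/4)^{-2/3}\leq 11\eta g_j^{-2/3}$. \qed
\end{proof}

\begin{lemma}\label{lem-pattern}
For every integer $n\geq 2$, the disk of radius $1/2$ about the origin
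contains a set $X_n$, with $n/2\leq|X_n|\leq n$, that has the following
properties.
\begin{enumerate}
\item Any two points $z,z'\in X_n$ satisfy $|zz'|\geq 2^{-9}n^{-3/4}$.
\item The horizontal distance between any two points $z,z'\in X_n$ is at
least $\max(1/(8n),\,|zz'|^{3/2}/10)$.
\item Every strip of width $1/n$ contains $O(\log n)$ points of $X_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with the $n$ points $(a/n,f(a/n))$, $1\leq a\leq n$, which lie in
$[0,1]\times[0,3]$. We use twice the inequality
$\sum_{1\leq a\leq y}a^{-2/3}\leq 3y^{1/3}$.

\medskip\noindent\textbf{Close pairs.}
Let $\eta=n^{-3/4}/64$. By Lemma~\ref{lem-gaps} with $u=1$, the expected
number of pairs at distance less than $\eta$ is at most
\[ n\sum_{1\leq a\leq\eta n}11\eta(a/n)^{-2/3}\leq 33n^2\eta^{4/3}
   =33n/256<n/6. \]
With probability more than $2/3$, there are at most $n/2$ such pairs.

\medskip\noindent\textbf{Strips.}
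Fix a set of $2n$ non-vertical directions such that every direction of a line
is within angle $1/n$ of one of them. Our point set has diameter less than
$4$. Hence the points in any strip of width $1/n$ also lie in a strip of
width $5/n$ that has one of the fixed directions.

Consider a fixed direction $\theta\in(-\pi/2,\pi/2)$, and put
$\lambda=1/\cos\theta$. Suppose that the points with abscissas
$x_0<\cdots<x_u$ lie in a strip of width $5/n$ and direction $\theta$. Then
each gap $g_j=x_j-x_{j-1}$ satisfies
\[ |f(x_j)-f(x_{j-1})-g_j\tan\theta|\leq 5\lambda/n. \]
Since $\lambda\leq 1+|\tan\theta|$, inequality~\eqref{eq-holder} gives
$\lambda g_j\leq 9g_j^{2/3}+5\lambda/n$. It follows that $g_j<10/n$ or
$g_j\leq(18/\lambda)^3$. The factor that Lemma~\ref{lem-gaps} assigns to one
gap, summed over these possible values $g_j=a/n$, is at most
\[ 9+\sum_{1\leq a\leq n(18/\lambda)^3}\frac{55\lambda}{n}
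   \Big(\frac an\Big)^{-2/3}\leq 9+55\cdot 3\cdot 18<3000. \]
There are $2n$ choices for $\theta$ and $n$ choices for $x_0$. So the
expected number of $(u+1)$-subsets that lie in a strip of width $5/n$ with a
fixed direction is at most $2n^2\,3000^u$. Take $u=\lceil\log n\rceil$. With
probability at least $1/2$, the number of these subsets is at most
$4n^2\,3000^u\leq 12000^{u+1}$. In that case, if a strip of width $1/n$
contains $T>u$ points, then
\[ \Big(\frac{T}{u+1}\Big)^{u+1}\leq\binom{T}{u+1}\leq 12000^{u+1}, \]
and so $T=O(\log n)$.

\medskip
Choose $f$ so that both events occur. Delete one point of each close pair,
and scale the remaining points by $1/8$. The first property is now clear.
Before scaling, two points with horizontal distance $g\geq 1/n$ were at
distance at most $9g^{2/3}$, by~\eqref{eq-holder}. Since
$(8/9)^{3/2}/8>1/10$, this gives the second property. A strip of width $1/n$
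after scaling corresponds to eight such strips before scaling, which gives
the third. \qed
\end{proof}

\section{A lower bound on $t(k)$}\label{sec-off}

We first build a point set $S$ as the set of leaves of a tree. Next, we show
that the points blocking a pair of $S$ are confined to a few subtrees, and
that each subtree blocks in few directions. We then obtain $P$ by deleting
subtrees at random.

Let $b$ be a sufficiently large integer, and define
\[ n_1=\cdots=n_9=b,\qquad n_{10}=b^4,\qquad m=b^5, \]
\[ R_0=1,\qquad R_i=\frac{R_{i-1}}{2^{11}n_i}\quad(1\leq i\leq 10),\qquad
   \sigma=\frac{R_{10}}{2m},\qquad \epsilon=10^{-4}\sigma. \]
These quantities have the orders
\begin{equation}\label{eq-sizes}
 R_i=\Theta(b^{-i})\quad(0\leq i\leq 9),\qquad R_{10}=\Theta(b^{-13}),\qquad
 \sigma,\epsilon=\Theta(b^{-18}).
\end{equation}
In particular $20m\sqrt{\epsilon}=O(b^{-4})$, so
Proposition~\ref{prop-arc} applies and provides a set $A$.

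\begin{algorithm}
\caption{Construction of $S$}\label{alg-tree}
\begin{algorithmic}[1]
\REQUIRE $b$, a sufficiently large integer
\ENSURE a tree with levels $0,\ldots,11$, and its set $S$ of leaves
\STATE let the root, at level $0$, be the disk of radius $R_0$ about the
origin
\FOR{$i=1$ to $10$}
\STATE give each disk of level $i-1$, with center $o$, one child for each
$z\in X_{n_i}$, namely the disk of radius $R_i$ about $o+R_{i-1}z$
\ENDFOR
\STATE give each disk of level $10$, with center $o$, the points of $o+A$ as
children
\STATE $S\leftarrow$ the set of all points of level $11$
\end{algorithmic}
\end{algorithm}

In the tree built by Algorithm~\ref{alg-tree}, each node is contained in its
parent. We call the sets $o+A$ \emph{arcs}. A leaf counts as its own ancestor
and as its own center. The next lemma shows in particular that siblings are
disjoint, so $N=|S|$ is $\Theta(b^{18})$.

\begin{lemma}\label{lem-tree}
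Let $1\leq i\leq 10$, let $B$ be a disk of level $i-1$, and let $p$ and $q$
be arbitrary points in two different children of $B$.
\begin{enumerate}
\item We have $|pq|\geq n_i^{1/4}R_i$.
\item The angle between the line $pq$ and the line through two points of any
one arc has sine at least $\frac{1}{50}\sqrt{|pq|/R_{i-1}}$.
\item For any constant $C$, a line passes within distance $CR_i$ of only
$O(\log b)$ children of $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Scale so that $B$ is the unit disk, and write $n=n_i$. The children
containing $p$ and $q$ have radius $2^{-11}/n$ and centers $z,z'\in X_n$. The
vectors $p-q$ and $z-z'$ differ by at most $2^{-10}/n$. By
Lemma~\ref{lem-pattern}(2), this is at most half of the horizontal distance
between $z$ and $z'$. Hence $|zz'|/2\leq|pq|\leq 3|zz'|/2$. In particular
$|pq|\geq 2^{-10}n^{-3/4}$, which proves the first claim.

The horizontal distance between $p$ and $q$ is at least
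$|zz'|^{3/2}/20\geq|pq|^{3/2}/40$. So the angle between $pq$ and the vertical
has sine at least $\sqrt{|pq|}/40$, and this quantity is
$\Omega(n^{-3/8})=\Omega(b^{-3/2})$. A chord of an arc makes an angle
$O(b^{-4})$ with the vertical. Since $b$ is large, the second claim follows.

The centers of the children in the third claim lie in a strip of width
$O(1/n)$, so Lemma~\ref{lem-pattern}(3) applies. \qed
\end{proof}

For distinct $p,q\in S$, let $\ell(p,q)\in\{1,\ldots,11\}$ be the first level
at which their ancestors differ. Both points lie in one disk of the preceding
level, so
\begin{equation}\label{eq-diam}
 |pq|\leq 2R_{\ell(p,q)-1}.
\end{equation}

\begin{lemma}\label{lem-levels}
Suppose that $r\in S$ blocks a pair $\{p,q\}\subseteq S$. Let $i=\ell(p,q)$
and $j=\max(\ell(p,r),\ell(q,r))$. Then $i\leq j\leq 10$. In particular, no
point of $S$ blocks two points of the same arc.
\end{lemma}
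\begin{proof}
If $j<i$, then Lemma~\ref{lem-tree}(1) and~\eqref{eq-diam} show that both
$|pr|$ and $|qr|$ are at least $b^{1/4}R_{i-1}>|pq|$. This contradicts
Proposition~\ref{prop-width}.

Assume now that $j=11$, say with $r$ on the same arc as $p$. By
Proposition~\ref{prop-arc}, the point $q$ is on another arc. Since
$R_{i-1}\leq 1$, Lemma~\ref{lem-tree}(2) and Proposition~\ref{prop-width}
give
\[ \tfrac{1}{50}|pr|\sqrt{|pq|}\leq\dist(r,pq)\leq
   \sqrt{2\epsilon|pq||pr|}. \]
Thus $|pr|\leq 5000\epsilon<\sigma$, which is impossible for two points of an
arc. \qed
\end{proof}

A pair may be blocked by polynomially many points of $S$, so we cannot afford
to remove these points one at a time. We group them as follows.

\begin{definition}[witness]
Let $p,q,r,i,j$ be as in Lemma~\ref{lem-levels}. The \emph{witness} of $r$
for $\{p,q\}$ is the ancestor of $r$ at level
\[ h=\begin{cases}
 j+1 & \text{if } j\leq 9,\\
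 10 & \text{if } i\leq 9 \text{ and } j=10,\\
 11 & \text{if } i=j=10.
\end{cases} \]
We denote by $W(p,q)$ the set of witnesses of all points of $S$ that block
$\{p,q\}$.
\end{definition}

Note that $W(p,q)=W(q,p)$, and that every witness has level at least $2$.

\begin{lemma}\label{lem-witness}
Let $p,q\in S$ with $i=\ell(p,q)\leq 10$. Then $|W(p,q)|=O(\log^2b)$.
Moreover, if $o$ is the center of a node in $W(p,q)$, then $o\neq p$ and
$\dist(q,po)=O(R_i)$.
\end{lemma}
\begin{proof}
Let $r\in S$ block $\{p,q\}$, let $j$ and $h$ be as in the definition, and
let $o$ be the center of the witness of $r$. Since $h\geq j\geq\ell(p,r)$,
the point $o$ lies in the ancestor of $r$ at level $\ell(p,r)$. The bound in
Lemma~\ref{lem-tree}(1) decreases with the level, so
\begin{equation}\label{eq-far}
 |po|\geq n_j^{1/4}R_j.
\end{equation}
We have $\dist(q,po)=|pq|\cdot\dist(o,pq)/|po|$ and
$|pq|\leq 2R_{i-1}=O(n_iR_i)$. The second claim therefore follows once we
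show that
\begin{equation}\label{eq-angle}
 \dist(o,pq)/|po|=O(1/n_i).
\end{equation}
We prove this estimate, and count the witnesses, in two cases.

\medskip\noindent\textbf{Case A: [$i\leq 9$]}
Here $n_i=b$. We have $|pq|\leq 2$, and $\min(|pr|,|qr|)\leq 2R_{j-1}$
by~\eqref{eq-diam}. Proposition~\ref{prop-width} and~\eqref{eq-sizes} give
\[ \dist(r,pq)\leq\sqrt{8\epsilon R_{j-1}}=O(b^{-(17+j)/2})=O(R_h). \]
For the last step, note that $R_h=\Omega(b^{-9})$ if $j\leq 8$, and that
$R_h=R_{10}=\Theta(b^{-13})$ if $j\in\{9,10\}$. Hence $\dist(o,pq)=O(R_h)$.
By~\eqref{eq-far}, the ratio in~\eqref{eq-angle} is $O(R_{j+1}/R_j)$ if
$j\leq 9$, and $O(n_{10}^{-1/4})$ if $j=10$. Both bounds are $O(1/b)$.

To count the witnesses, fix one of the at most ten values of $j$. At level
$j-1$, the ancestor of $r$ is that of $p$ or that of $q$. At level $j$, the
ancestor of $r$ is within distance $O(R_j)$ of the line $pq$, so
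Lemma~\ref{lem-tree}(3) leaves $O(\log b)$ choices for it. If $h=j+1$, then
the witness is a child of this ancestor within distance $O(R_{j+1})$ of the
line, which gives a further factor $O(\log b)$.

\medskip\noindent\textbf{Case B: [$i=10$]}
Here $j=10$, $o=r$ and $n_i=b^4$, and the points $p,q,r$ lie in one disk of
level $9$. By Proposition~\ref{prop-width},
\begin{equation}\label{eq-thin}
 \dist(r,pq)\leq\sqrt{2\epsilon}\,|pq|=O(b^{-18}).
\end{equation}
Since $|po|\geq bR_{10}=\Theta(b^{-12})$, the ratio in~\eqref{eq-angle} is
$O(b^{-6})$, which is small enough.

By~\eqref{eq-thin} and Lemma~\ref{lem-tree}(3), the points that block
$\{p,q\}$ lie on $O(\log b)$ arcs. Let $r$ and $r'$ be two of them on the
same arc. Project them onto the normal of $pq$. Lemma~\ref{lem-tree}(2)
and~\eqref{eq-thin} yield
\[ \tfrac{1}{50}|rr'|\sqrt{|pq|/R_9}\leq 2\sqrt{2\epsilon}\,|pq|. \]
Hence $|rr'|=O(\sqrt{\epsilon}\,R_9)=O(\sigma)$. Consecutive points of an arc
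have vertical distance $\sigma$, so each arc contributes $O(1)$ witnesses.
\qed
\end{proof}

Call $Q\subseteq S$ a \emph{transversal} if its points descend from pairwise
different children of a single node of level at most $9$. By
Lemmas~\ref{lem-witness} and~\ref{lem-tree}(3), there are positive integers
$M=O(\log^2b)$ and $\Delta=O(\log b)$ with the following properties.
\begin{itemize}
\item[(a)] Every set $W(p,q)$ has at most $M$ elements.
\item[(b)] For every transversal $Q$, every $p\in Q$ and every node $w$, at
most $\Delta$ points $q\in Q\setminus\{p\}$ satisfy $w\in W(p,q)$.
\end{itemize}
Indeed, the points $q$ in~(b) lie in different sibling disks of some level
$i$, and all of them are within distance $O(R_i)$ of the line through $p$ and
the center of $w$. We now set
\[ s=4\lceil\log N\rceil=O(\log b)\qquad\text{and}\qquad
   K=\Delta s^2+3=O(\log^3b). \]

\begin{lemma}\label{lem-labels}
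Let $Q$ be a transversal of size $K$, and label each pair
$\{p,q\}\subseteq Q$ by a node of $W(p,q)$. Then $Q$ has an $s$-subset in
which at least half of the pairs have mutually distinct labels.
\end{lemma}
\begin{proof}
Choose a uniformly random sequence $q_1,\ldots,q_s$ of distinct points of
$Q$. Let $e$ and $e'$ be different pairs of indices, and take
$v\in e'\setminus e$. Condition on the points with indices in
$(e\cup e')\setminus\{v\}$. This fixes the label of $e$ and one endpoint of
$e'$, and leaves $q_v$ uniform among at least $K-3$ points. By~(b), the pairs
$e$ and $e'$ have the same label with probability at most
$\Delta/(K-3)=1/s^2$. Summing over $e'$, the label of $e$ is repeated with
probability less than $1/2$. So for some outcome, at least half of the pairs
have a label that is not repeated. \qed
\end{proof}

\begin{lemma}\label{lem-sample}
There is a set $P\subseteq S$ with $|P|=\Omega(b^{18}/\log^{20}b)$ such that
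every set that is blocked in $P$ has $O(\log^{30}b)$ points. Thus, every
$(1+\epsilon)$-spanner of $P$ has chromatic number
$\Omega(b^{18}/\log^{50}b)$.
\end{lemma}
\begin{proof}
Mark each node of levels $2,\ldots,11$ independently with probability
$\rho=1/(16M)$. Let $P$ consist of the leaves whose ten ancestors in these
levels are all marked. The expected size of $P$ is $\rho^{10}N$.

Let $E=\binom{s}{2}$, which is even. Call an $s$-subset of $S$ \emph{bad} if
we can choose $E/2$ of its pairs $\{p,q\}$, and a marked node in each of the
corresponding sets $W(p,q)$, so that the chosen nodes are distinct. There are
at most $2^E$ ways to choose the pairs and, by~(a), at most $M^{E/2}$ ways to
choose the nodes. A given $s$-subset is therefore bad with probability at
most $2^E(M\rho)^{E/2}=2^{-E}$. Since $E\geq(s+1)s/4\geq(s+1)\log N$, the
probability that a bad subset exists is at most $N^s2^{-E}\leq 1/N$. Such
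outcomes contribute at most $1$ to the expected size of $P$. We can thus fix
a marking with no bad subset for which
\[ |P|\geq\rho^{10}N-1=\Omega(b^{18}/\log^{20}b). \]

Let $I$ be blocked in $P$, and assume that $I$ contains a transversal $Q$ of
size $K$. Label each pair of $Q$ by the witness of a point of $P$ that blocks
it. Every label is an ancestor, of level at least $2$, of a point of $P$, so
it is marked. Lemma~\ref{lem-labels} now produces a bad subset, a
contradiction.

It follows that each node of levels $0,\ldots,9$ has fewer than $K$ children
that contain a point of $I$. By Lemma~\ref{lem-levels}, each arc contains at
most one point of $I$. Hence $|I|\leq K^{10}=O(\log^{30}b)$. The bound on the
chromatic number follows from Proposition~\ref{prop-indep}. \qed
\end{proof}

Choosing $b$ in terms of $\epsilon$ or $k$ gives our main result.

\begin{theorem}\label{thm-off}
There is an absolute constant $c>0$ with the following properties.
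\begin{enumerate}
\item For every $0<\epsilon\leq 1/2$, there is a set of $O(1/\epsilon)$
points in the plane all of whose $(1+\epsilon)$-spanners have chromatic
number at least $c/(\epsilon\log^{50}(1/\epsilon))$.
\item For every $k>4$,
\[ 1+\frac{c}{k\log^{50}k}\;\leq\;t(k)\;\leq\;1+2\sin\frac{\pi}{2(k-1)}. \]
In particular, $t(k)=1+k^{-1+o(1)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $\epsilon_b=\Theta(b^{-18})$ for the value of $\epsilon$ used in the
construction, which is valid for all $b$ at least some constant $b_0$.

For the first claim, suppose that $\epsilon\leq\epsilon_{b_0}$; otherwise a
single point suffices when $c$ is small. Take the largest $b$ with
$\epsilon_b\geq\epsilon$. Then $b^{18}=\Theta(1/\epsilon)$, and every
$(1+\epsilon)$-spanner is a $(1+\epsilon_b)$-spanner, so
Lemma~\ref{lem-sample} applies.

For the second claim, take the smallest $b\geq b_0$ for which the bound on
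the chromatic number in Lemma~\ref{lem-sample} exceeds $k$. Then
$b^{18}=O(k\log^{50}k)$, and $P$ has no $k$-chromatic
$(1+\epsilon_b)$-spanner. Hence $t(k)\geq 1+\epsilon_b$. The upper bound is
the result of Bose \emph{et al.} quoted in~\eqref{eq-known}. \qed
\end{proof}

\section{A lower bound on $t'(k)$}\label{sec-on}

An on-line algorithm that is given the set $P$ of Lemma~\ref{lem-sample}, in
any order, ends with a coloring of $P$. The off-line bound therefore applies
to it. Together with~\eqref{eq-known}, this also limits what can be gained by
knowing the points in advance.

\begin{theorem}\label{thm-on}
Let $c$ be the constant of Theorem~\ref{thm-off}, and let $k>4$.
\begin{enumerate}
\item We have
\[ 1+\frac{c}{k\log^{50}k}\;\leq\;t'(k)\;\leq\;1+2\sin\frac{\pi}{k}. \]
In particular, $t'(k)=1+k^{-1+o(1)}$.
\item There is an integer $k'=O(k\log^{50}k)$ such that $t'(k')\leq t(k)$.
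\end{enumerate}
\end{theorem}
\begin{proof}
The first claim follows from $t'(k)\geq t(k)$, Theorem~\ref{thm-off}
and~\eqref{eq-known}. For the second, let
$k'=\lceil(2\pi/c)\,k\log^{50}k\rceil$. Then
$t'(k')\leq 1+2\pi/k'\leq t(k)$. \qed
\end{proof}

\section{Conclusion}\label{sec-concl}

We have determined $t(k)-1$ and $t'(k)-1$ up to polylogarithmic factors. As a
consequence, the cone-based coloring algorithms of Bose
\emph{et al.}~\cite{bose} use a nearly optimal number of colors in the worst
case.

We could not decide whether a factor tending to infinity must be lost, that
is, whether $t(k)-1$ is $\Theta(1/k)$ or not. The same question is open for
$t'(k)$. Our proof loses logarithms in the random deletion, and also in
Lemma~\ref{lem-pattern}, where a strip of width $1/n$ may contain about
$\log n$ points. The latter loss is related to the Motzkin--Schmidt strip
problem; see Bhowmick and Gottwald~\cite{bg}. The exact values of $t(k)$ and
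$t'(k)$ for $k>4$ also remain unknown.

\end{document}
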